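\documentclass[aps,pra,onecolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\D}{\text{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\leff}{\lambda_{\mathrm{eff}}}
\newcommand{\lc}{\lambda_{\mathrm{col}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Spectrum-independent bulk heating tests of collapse models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Tests of the Continuous Spontaneous Localization (CSL) model \cite{GRW,CSL,review} now depend heavily on what is assumed about the spectrum of the collapse noise. For white noise, X-ray searches limit the collapse rate to $\lambda<3\times10^{-17}$~Hz at the standard correlation length $r_C=10^{-7}$~m \cite{xenon}, but a frequency cutoff removes this limit. The heat budgets of cryostats and of the Earth give $\leff\lesssim10^{-11}$~Hz, where $\leff$ is an average of the spectrum around the phonon frequency $c_s/r_C\sim10^{11}$~s$^{-1}$ and $c_s$ is the speed of sound \cite{adlervinante,bahrami}. As Vinante and Ulbricht stress in their survey \cite{source}, a lower cutoff is expected to remove these limits too. Colored models are therefore tested by mechanical experiments, one frequency band at a time \cite{colored,matsumoto}. The strongest such limits known to us at $r_C=10^{-7}$~m are $2\times10^{-10}$~Hz, from a multilayer cantilever at 3.5~kHz \cite{multilayer}, and $8.3\times10^{-11}$~Hz, from an analysis of LISA Pathfinder data in the mHz band \cite{dai}.

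These analyses take the apparatus to be at rest with respect to the noise. However, a colored noise is not boost invariant. Adler \cite{adlerframe} wrote down the boosted correlation function and suggested the Cosmic Microwave Background (CMB) as the natural rest frame. He also remarked that our motion might be significant and had not been systematically included in the phenomenology. Boosts have been considered for cold atoms and matter-wave interferometry, mainly in the dissipative model \cite{bilardello,toros}. To our knowledge their effect on bulk heating has not been worked out.

Here we show that this motion closes the cutoff loophole. Let $\lc$ be the collapse rate of a nucleon at rest in the laboratory. For an isotropic elastic material moving through the noise with speed $v$ we prove that
\begin{equation}\label{headline}
\leff\;\ge\;\frac23\left(1-\frac{5c_s^2}{2v^2}\right)\lc
\qquad\text{for every noise spectrum,}
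\end{equation}
and that the constant $2/3$ is optimal. The orbital speed of the Earth exceeds $c_s$, so no choice of inertial frame can keep the motion subsonic throughout the year. Existing heat budgets then give $\lc\lesssim1.5\times10^{-11}$~Hz for the CMB frame, and a limit below $10^{-10}$~Hz on the annual minimum of $\lc$ for any inertial frame. The mechanism is Cherenkov emission of sound, familiar from Landau's criterion \cite{landau} and from the drag on an obstacle moving through a condensate \cite{astra}. Our contribution is the set of inequalities which tie this emission to the collapse rate, uniformly in the spectrum.

In Section~\ref{moving} we derive the collapse and heating rates of a moving body. Section~\ref{isotropic} contains the proof of Eq.~(\ref{headline}) and of its analogue for other spatial correlations. In Section~\ref{orbit} we drop isotropy and use only the orbit of the Earth. Section~\ref{experiments} applies the results to existing and proposed experiments, and Section~\ref{remarks} discusses their scope.

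\section{Collapse noise seen by a moving body}
\label{moving}

\subsection{Key concepts}

We consider nondissipative models with mass-proportional coupling. To first order in the collapse strength, their noise-averaged dynamics coincides with that generated by a Hermitian random potential \cite{adlerbassi,adlervinante},
\begin{equation}\label{potential}
V(t)=\frac{\hbar}{m_0}\sum_j m_j\,w(\bx_j,t),
\end{equation}
where $m_0$ is the nucleon mass and $m_j$, $\bx_j$ are the masses and positions of the particles. The field $w$ is real and Gaussian, with zero mean. We assume it to be homogeneous and stationary in some inertial frame:
\begin{equation}\label{covariance}
\mathbb{E}[w(\bx,t)w(\mathbf 0,0)]=\int\D^3\bk\int\frac{\D\omega}{2\pi}\,s(\bk,\omega)\,e^{i(\bk\cdot\bx-\omega t)},
\qquad s(\bk,\omega)=s(-\bk,-\omega)\ge0 .
\end{equation}
We take $s$ continuous in $\omega$, with $(1+k^2)\sup_\omega s$ integrable over $\bk$, so that the long-time rates below exist. The colored CSL model is the case
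\begin{equation}\label{ccsl}
s(\bk,\omega)=\left(\frac{r_C^2}{\pi}\right)^{3/2}e^{-k^2r_C^2}\,\lambda(\omega),
\end{equation}
where $\lambda(\omega)$ is any bounded, continuous, even and nonnegative function. A constant $\lambda(\omega)$ gives standard CSL.

A laboratory with velocity $\bv$ sees the field $w(\bx+\bv t,t)$. Its spectrum at the laboratory frequency $\nu$ is
\begin{equation}\label{doppler}
s(\bk,\nu+\bk\cdot\bv).
\end{equation}
This is independent of $\bv$ only for white noise. It does not matter whether the Gaussian in Eq.~(\ref{ccsl}) is attributed to the noise or to a smearing of the mass density, because spatial convolution commutes with a Galilean boost.

Consider a nucleon held in a superposition of two laboratory positions separated by $\bm\Delta$. The two branches acquire a Gaussian relative phase, whose variance grows at long times as $t\int\D^3\bk\,s(\bk,\bk\cdot\bv)|e^{i\bk\cdot\bm\Delta}-1|^2$. The coherence therefore decays at the rate
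\begin{equation}\label{gamma}
\Gamma(\bm\Delta)=\int\D^3\bk\,s(\bk,\bk\cdot\bv)\,(1-\cos\bk\cdot\bm\Delta).
\end{equation}
At large separation $\Gamma\to\lc$, and at small separation $\Gamma\simeq\frac12\eta_{ij}\Delta_i\Delta_j$, where
\begin{equation}\label{lcol}
\lc=\int\D^3\bk\,s(\bk,\bk\cdot\bv),\qquad
\eta_{ij}=\int\D^3\bk\,k_ik_j\,s(\bk,\bk\cdot\bv).
\end{equation}
For a cluster of $n$ nucleons much smaller than $r_C$, both quantities are multiplied by $n^2$. In white CSL, $\lc=\lambda$ and $\eta_{ij}=\delta_{ij}\lambda/2r_C^2$. In colored CSL, integration over the components of $\bk$ transverse to $\bv$ gives
\begin{equation}\label{lcolcsl}
\lc=\frac{r_C}{\sqrt\pi\,v}\int\D\omega\,e^{-y}\lambda(\omega),\qquad y=\frac{\omega^2r_C^2}{v^2}.
\end{equation}

For matter on Earth, the role of the usual collapse rate is thus played by $\lc$. It reduces to $\lambda(0)$ when $v\to0$, or when the spectrum is flat well beyond $v/r_C$. All our CSL bounds refer to $\lc$.

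\subsection{Heating rate and sum rules}

Let a body of mass $M$ have Hamiltonian $H_0$, eigenstates $|a\rangle$, transition frequencies $\omega_{ba}$ and thermal populations $p_a$. Write $\hat\varrho_\bk=\sum_jm_je^{i\bk\cdot\bx_j}$. By Eqs.~(\ref{potential}) and (\ref{doppler}), the golden rule rate for $a\to b$ is
\[
\frac{1}{m_0^2}\int\D^3\bk\,|\langle b|\hat\varrho_\bk|a\rangle|^2\,s(\bk,\omega_{ba}+\bk\cdot\bv).
\]
We multiply by $p_a\hbar\omega_{ba}$, sum over the states, and symmetrize under $(a,b,\bk)\to(b,a,-\bk)$. The absorbed power is then
\begin{equation}\label{power}
P=\frac{\hbar^2M}{2m_0^2}\int\D^3\bk\,k^2\int\mu_\bk(\D\nu)\,s(\bk,\nu+\bk\cdot\bv),
\end{equation}
with
\begin{equation}\label{mu}
\mu_\bk(\D\nu)=\frac{1}{\hbar k^2M}\sum_{a,b}(p_a-p_b)\,\omega_{ba}\,|\langle b|\hat\varrho_\bk|a\rangle|^2\,\delta(\nu-\omega_{ba})\,\D\nu .
\end{equation}
Every term in Eq.~(\ref{mu}) is nonnegative, since the populations decrease with energy. For velocity-independent interactions one has $[\hat\varrho_\bk^\dagger,[H_0,\hat\varrho_\bk]]=\hbar^2k^2M$, which is the $f$-sum rule \cite{pitaevskii}. Hence $\mu_\bk$ is a probability measure. For CSL we define $\leff$ in the usual way,
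\begin{equation}\label{leffdef}
P=\frac34\,\frac{\hbar^2M}{m_0^2r_C^2}\,\leff ,
\end{equation}
so that $\leff=\lambda$ for white noise.

We will need one property of the material, namely
\begin{equation}\label{moment}
\int\mu_\bk(\D\nu)\,\nu^2\le c_s^2k^2 .
\end{equation}
In linear elasticity this holds for a free body of any shape and composition, with $c_s$ the largest sound speed in the body.

To see this, let $\mathbf e_n(\bx)$ be the normal modes, with frequencies $\omega_n$, orthonormal with respect to the mass density $\varrho(\bx)$. Expanding $\hat\varrho_\bk$ to first order in the displacements gives, at any temperature,
\begin{equation}\label{harmonic}
\mu_\bk(\D\nu)=\sum_n\frac{|A_n|^2}{2M}\left[\delta(\nu-\omega_n)+\delta(\nu+\omega_n)\right]\D\nu,
\qquad A_n=\int\D^3\bx\,\varrho\,\mathbf e_n\cdot\hat\bk\,e^{i\bk\cdot\bx},
\end{equation}
where $\hat\bk=\bk/k$. The $A_n$ are the expansion coefficients of the displacement field $\hat\bk e^{i\bk\cdot\bx}$. Therefore $\sum_n\omega_n^2|A_n|^2$ is the elastic quadratic form evaluated on that field,
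\[
\sum_n\omega_n^2|A_n|^2=k^2\int\D^3\bx\,C_{ijlm}\hat k_i\hat k_j\hat k_l\hat k_m ,
\]
where $C_{ijlm}(\bx)$ is the stiffness tensor. The eigenvalues of the matrix $C_{ijlm}\hat k_i\hat k_l/\varrho$ are the squared local sound speeds. The integrand is thus at most $\varrho c_s^2$, and Eq.~(\ref{moment}) follows. Equation~(\ref{harmonic}) also shows that $\mu_\bk$ is even in $\nu$.

\section{Isotropic noise}
\label{isotropic}

In this section the noise is isotropic in its rest frame, so that $s=s(k,\omega)$ is even in $\omega$. We average $P$ over the orientation of the sample. For a macroscopic liquid, glass or untextured polycrystal this is the actual power, up to surface terms.

The average replaces $\mu_\bk$ by its mean $\bar\mu_k$ over the directions of $\bk$. This measure is even for any body, because Eq.~(\ref{mu}) is invariant under $(\bk,\nu)\to(-\bk,-\nu)$. Since $\bk\cdot\bv$ is uniformly distributed on $[-kv,kv]$, Eq.~(\ref{power}) becomes
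\begin{equation}\label{isopower}
P=\frac{\hbar^2M}{2m_0^2}\int\D^3\bk\,k^2\int\bar\mu_k(\D\nu)\,\sigma_k(\nu),
\qquad
\sigma_k(\nu)=\frac{1}{2kv}\int_{\nu-kv}^{\nu+kv}\D\omega\,s(k,\omega).
\end{equation}

Let $F(c)$ be the fraction of the sum rule which is guaranteed to lie at phase velocities up to $c$:
\begin{equation}\label{F}
F(c)=\inf_{k>0}\,\bar\mu_k\big([-ck,ck]\big)\;\ge\;1-\frac{c_s^2}{c^2}.
\end{equation}
The lower bound is Chebyshev's inequality applied to Eq.~(\ref{moment}). If the acoustic branches are treated as sharp, as in Ref.~\cite{adlervinante}, one has the stronger statement that $F(c)=1$ for $c\ge c_s$.

\subsection{Arbitrary spatial correlations}

A white noise with localization tensor $\eta$ delivers the power $\hbar^2M\tr\eta/2m_0^2$. For any isotropic noise,
\begin{equation}\label{half}
P\;\ge\;\frac{F(v)}{2}\;\frac{\hbar^2M}{2m_0^2}\,\tr\eta .
\end{equation}
At a given localization strength in the laboratory, coloring the noise can therefore reduce the heating of a fast body by about a factor of two at most. The spatial kernel is arbitrary, so this includes colored versions of the Di\'osi-Penrose model.

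The derivation is short. By Eq.~(\ref{lcol}), $\tr\eta=\int\D^3\bk\,k^2\sigma_k(0)$. If $|\nu|\le kv$, the interval $[\nu-kv,\nu+kv]$ contains either $[0,kv]$ or $[-kv,0]$. Since $s$ is even and nonnegative, $\sigma_k(\nu)\ge\sigma_k(0)/2$. These values of $\nu$ carry a weight of at least $F(v)$ in Eq.~(\ref{isopower}), which proves Eq.~(\ref{half}).

The factor $1/2$ is optimal. In a medium with a single sharp longitudinal branch $\nu=\pm c_sk$ and with $v>c_s$, equality holds for any spectrum supported in $(v-c_s)k\le|\omega|\le vk$.

\subsection{Colored CSL}

For the model (\ref{ccsl}) we can bound the collapse rate itself. For every spectrum $\lambda(\omega)$, every $r_C$ and every $v>0$,
\begin{equation}\label{main}
\leff\;\ge\;\frac{F(v)+F(v/2)}{3}\,\lc .
\end{equation}
This is our main result. Together with Eq.~(\ref{F}) it gives Eq.~(\ref{headline}). For sharp acoustic branches it gives $\leff\ge\lc/3$ when $v\ge c_s$, and $\leff\ge2\lc/3$ when $v\ge2c_s$.

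To prove it, we write $\leff$ as an integral of $\lambda(\omega)$ against a kernel, and compare this kernel with the one in Eq.~(\ref{lcolcsl}) at each frequency. From Eqs.~(\ref{ccsl}), (\ref{leffdef}) and (\ref{isopower}),
\begin{equation}\label{kernel}
\leff=\int\D\omega\,K(\omega)\lambda(\omega),\qquad
K(\omega)=\int_0^\infty\D k\,\frac{p(k)}{2kv}\,\bar\mu_k\big([\omega-kv,\omega+kv]\big),
\end{equation}
where
\[
p(k)=\frac{8r_C^5}{3\sqrt\pi}\,k^4e^{-k^2r_C^2}
\]
has unit integral. The kernel is even, so we take $\omega\ge0$.

If $k\ge\omega/v$, the interval in Eq.~(\ref{kernel}) contains $[0,kv]$. As $\bar\mu_k$ is even, its weight is at least $F(v)/2$. If $k\ge2\omega/v$, the interval contains $[-kv/2,kv]$, whose weight is at least $[F(v)+F(v/2)]/2$. We also have
\[
\int_q^\infty\D k\,\frac{p(k)}{2kv}=\frac{2r_C}{3\sqrt\pi\,v}\,h(q^2r_C^2),\qquad h(y)=(1+y)e^{-y}.
\]
With $y=\omega^2r_C^2/v^2$ as before, it follows that
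\begin{equation}\label{Kbound}
K(\omega)\ge\frac{r_C}{3\sqrt\pi\,v}\left[F(v)\,h(y)+F(v/2)\,h(4y)\right].
\end{equation}

Next we show that
\begin{equation}\label{hineq}
h(y)+h(4y)\ge2e^{-y}\qquad\text{for } y\ge0 .
\end{equation}
This is equivalent to $(1+4y)e^{-3y}\ge1-y$, which is obvious for $y\ge1$. For $0\le y<1$, the function $\ln(1+4y)-\ln(1-y)-3y$ vanishes at $y=0$ and has derivative
\[
\frac{1}{y+1/4}+\frac{1}{1-y}-3\;\ge\;\frac{4}{5/4}-3>0,
\]
where we used $1/a+1/b\ge4/(a+b)$. This proves Eq.~(\ref{hineq}).

Finally, we use $F(v)\ge F(v/2)$ and $h(y)\ge e^{-y}$. The bracket in Eq.~(\ref{Kbound}) equals
\[
[F(v)-F(v/2)]\,h(y)+F(v/2)\,[h(y)+h(4y)]\;\ge\;[F(v)+F(v/2)]\,e^{-y}.
\]
Multiplying by $\lambda(\omega)\ge0$, integrating, and comparing with Eq.~(\ref{lcolcsl}) gives Eq.~(\ref{main}).

Elasticity fails at atomic wavelengths, but this has no practical effect. Suppose that the infimum in Eq.~(\ref{F}) is taken only over $k\le k_{\max}$. Replacing $\bar\mu_k$ by $\delta(\nu)\D\nu$ for $k>k_{\max}$ makes the proof applicable, and changes $\leff$ by at most $\sup\lambda\int_{k_{\max}}^\infty p(k)\,\D k$. For $k_{\max}=10/r_C$, a wavelength of about 60~nm at the standard $r_C$, this is less than $10^{-40}\sup\lambda$.

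\subsection{The sonic threshold}

Both constants, and the need for supersonic motion, can be checked on a solvable case. For a single sharp longitudinal branch, Eq.~(\ref{isopower}) reduces to
\begin{equation}\label{exact}
\leff=\frac{1}{2v}\int_{c_s-v}^{c_s+v}\D c\int_0^\infty\D k\,p(k)\,\lambda(ck).
\end{equation}
The inner integral is the result of Refs.~\cite{adlervinante,bahrami} for a body at rest with sound speed $c$. Motion averages it over a range of $c$, and this range includes $c=0$ as soon as $v\ge c_s$.

For the Gaussian cutoff $\lambda(\omega)=\lambda_0e^{-\omega^2\tau^2}$, Eqs.~(\ref{exact}) and (\ref{lcolcsl}) give
\begin{equation}\label{gauss}
\leff=\frac{\lambda_0}{2v}\int_{c_s-v}^{c_s+v}\frac{\D c}{(1+c^2\tau^2/r_C^2)^{5/2}},
\qquad
\lc=\frac{\lambda_0}{(1+v^2\tau^2/r_C^2)^{1/2}} .
\end{equation}
For $v\to0$ we recover the suppression factor $(1+c_s^2\tau^2/r_C^2)^{-5/2}$ of Ref.~\cite{adlervinante}. Using $\int_0^\infty(1+z^2)^{-5/2}\D z=2/3$, we find
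\begin{equation}\label{threshold}
\lim_{\tau\to\infty}\frac{\leff}{\lc}=
\begin{cases}
0, & v<c_s,\\
1/3, & v=c_s,\\
2/3, & v>c_s .
\end{cases}
\end{equation}
For this medium, Eq.~(\ref{main}) is therefore optimal at $v=c_s$ and at every $v\ge2c_s$. Below the speed of sound no spectrum-independent bound exists.

As an example, take $\tau=1$~ns, $c_s=5$~km/s and $r_C=10^{-7}$~m. At rest, $\lc=\lambda_0$ and $\leff=3\times10^{-9}\lambda_0$, so the heating is well hidden. At $v=370$~km/s, $\lc=2.7\times10^{-4}\lambda_0$ and $\leff=1.8\times10^{-4}\lambda_0$. The motion both slows the collapse and increases the heating.

\section{Anisotropic noise and the orbit of the Earth}
\label{orbit}

An anisotropic spectrum could be tuned to avoid the phonons at one particular velocity. We now show that the annual change of our velocity defeats such tuning, except in a cone of wave vectors around the pole of the ecliptic.

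On a Kepler orbit the velocity traces a circle,
\begin{equation}\label{hodograph}
\bv(\phi)=\bv_0+u\,(-\sin\phi,\cos\phi,0),
\end{equation}
where $\phi$ is the true anomaly, $u=29.8$~km/s, and the constant $\bv_0$ includes the unknown velocity of the Sun. The unit vector from the Sun to the Earth is $\ba=(\cos\phi,\sin\phi,0)$. We denote the uniform average over $\phi$ by $\langle\cdot\rangle$.

Consider any spectrum of the form (\ref{covariance}), and a body of fixed orientation whose $\mu_\bk$ is even and obeys Eq.~(\ref{moment}). The body may be a single crystal. Then
\begin{equation}\label{general}
\langle P\rangle\;\ge\;\frac{\hbar^2M}{4m_0^2}\,\langle\eta_+\rangle ,
\end{equation}
where, with $[x]_+=\max(x,0)$,
\begin{equation}\label{etaplus}
\eta_+=\int\D^3\bk\left[(\bk\cdot\ba)^2-\frac{c_s^2}{u^2}k^2\right]_+s(\bk,\bk\cdot\bv)
\;\ge\;\eta_{ij}a_ia_j-\frac{c_s^2}{u^2}\tr\eta .
\end{equation}
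The heating thus bounds the localization strength along the direction of the Sun. For copper, the coefficient of the correction is $c_s^2/u^2\simeq0.03$.

To derive Eq.~(\ref{general}), fix $\bk$ and let $k_\perp$ be the length of its projection on the orbital plane. We may assume $k_\perp>0$. For a suitable angle $\psi=\text{const}-\phi$,
\[
\bk\cdot\bv=\bk\cdot\bv_0+B\sin\psi,\qquad \bk\cdot\ba=k_\perp\cos\psi,\qquad B=uk_\perp .
\]
Put $f(z)=s(\bk,\bk\cdot\bv_0+z)\ge0$. The substitution $z=B\sin\psi$ gives
\begin{align}
\langle f(\nu+B\sin\psi)\rangle&=\frac1\pi\int_{-B}^{B}\frac{f(\nu+z)\,\D z}{\sqrt{B^2-z^2}}\;\ge\;\frac{1}{\pi B}\int_{\nu-B}^{\nu+B}f(z)\,\D z,\\
\langle|\cos\psi|\,f(B\sin\psi)\rangle&=\frac{1}{\pi B}\int_{-B}^{B}f(z)\,\D z .
\end{align}
For $|\nu|\le B$, the two intervals $[\pm\nu-B,\pm\nu+B]$ together cover $[-B,B]$. Since $\mu_\bk$ is even,
\begin{equation}\label{sweep}
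\int\mu_\bk(\D\nu)\,\langle f(\nu+B\sin\psi)\rangle\ge\frac12\,\mu_\bk\big([-B,B]\big)\,\langle|\cos\psi|\,f(B\sin\psi)\rangle .
\end{equation}
Chebyshev's inequality, followed by $k\ge k_\perp$ and $|\cos\psi|\ge\cos^2\psi$, gives
\[
k^2\mu_\bk\big([-B,B]\big)|\cos\psi|
\ge\frac{k^2}{k_\perp^2}\left[k_\perp^2-\frac{c_s^2}{u^2}k^2\right]_+|\cos\psi|
\ge\left[k_\perp^2\cos^2\psi-\frac{c_s^2}{u^2}k^2\right]_+ .
\]
We multiply Eq.~(\ref{sweep}) by $k^2$, integrate over $\bk$ and use Eq.~(\ref{power}). The result is Eq.~(\ref{general}). The argument treats each $\bk$ separately, so if Eq.~(\ref{moment}) is known only for $k\le k_{\max}$, it holds with $\eta_+$ restricted to that range.

The subtraction in Eq.~(\ref{etaplus}) cannot be omitted. A noise filling the region $k_\perp\le\delta k$, $|\omega-\bk\cdot\bv_0|\le2u\delta k$ localizes in every season, mostly along the pole of the ecliptic. Its laboratory frequencies obey $|\nu|\le3u\delta k$. For $3u\delta<c_s$ it therefore does not heat a medium with a sharp branch $\nu=\pm c_sk$.

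Three remarks connect these averages to real measurements. First, for eccentricity $\epsilon=0.0167$, the fraction of the year spent in $\D\phi$ is
\begin{equation}\label{time}
\frac{(1-\epsilon^2)^{3/2}}{(1+\epsilon\cos\phi)^2}\,\frac{\D\phi}{2\pi}\ge0.96\,\frac{\D\phi}{2\pi},
\end{equation}
so the annual mean of $P$ is at least $0.96\langle P\rangle$. Second, at a fixed sidereal time the orientation of a sample and its velocity due to the spin of the Earth are the same every day. That velocity can be absorbed in $\bv_0$, and the bound then averaged over sidereal time. Third, we have used the rates for constant velocity at each instant. The acceleration blurs frequencies by $(k|\dot\bv|)^{1/2}\lesssim10^3$~s$^{-1}$ at $k=10^7$~m$^{-1}$, which is negligible compared with $c_sk$.

\section{Bulk heating experiments}
\label{experiments}

\subsection{Current bounds}

From now on $r_C=10^{-7}$~m, so that Eq.~(\ref{leffdef}) reads $P/M=0.30\,(\leff/\text{Hz})$~W/kg. We use two published estimates.

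The unexplained heat leak into the copper stage of a nuclear demagnetization cryostat is at most about $10^{-11}$~W/kg \cite{adlervinante,dpheating}, or $\leff\lesssim3.3\times10^{-11}$~Hz. The elastic constants of copper \cite{copper} give $c_s\le5.3$~km/s. The unexplained heat production of the Earth is at most about $3\times10^{-12}$~W/kg \cite{adlervinante}, or $\leff\lesssim10^{-11}$~Hz on average. Here we take $c_s=14$~km/s, which exceeds the largest seismic velocity \cite{prem}. Both materials are treated as statistically isotropic.

The Sun moves at 370~km/s relative to the CMB \cite{planck}, so in that frame $v>330$~km/s at all times. In the frames of the Galaxy and of the Sun one always has $v>28$~km/s. In these cases Eq.~(\ref{headline}) applies directly and gives the first three rows of Table~\ref{table}.

For an arbitrary inertial frame, the Earth could be almost at rest in the noise during one season. We then bound the annual minimum of $\lc$. This is the relevant quantity for a model which must produce definite outcomes all year round. By Eq.~(\ref{hodograph}), $v\ge u$ on at least half of the circle, namely where the orbital term has nonnegative projection on $\bv_0$. Equations~(\ref{headline}) and (\ref{time}) then give, for the annual mean $\overline{\leff}$ of the Earth,
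\begin{equation}\label{anyframe1}
\overline{\leff}\ge\frac{0.96}{3}\left(1-\frac{5c_s^2}{2u^2}\right)\min\lc\ge0.14\,\min\lc .
\end{equation}

With sharp acoustic branches one can do better. For $c<u$, the points of the circle (\ref{hodograph}) with $v<c$ form a minor arc whose chord is at most $2c$. They make up a fraction at most $\pi^{-1}\arcsin(c/u)$ of the circle. Taking $c=c_s$ and $c=2c_s$ in Eq.~(\ref{main}),
\begin{equation}\label{anyframe2}
\overline{\leff}\ge\frac{0.96}{3}\left(2-\frac1\pi\arcsin\frac{c_s}{u}-\frac1\pi\arcsin\frac{2c_s}{u}\right)\min\lc\ge0.46\,\min\lc .
\end{equation}

\begin{table}[!ht]
\caption{Upper limits on the terrestrial collapse rate in colored CSL at $r_C=10^{-7}$~m, valid for every spectrum $\lambda(\omega)$. The factor is the proved lower bound on the ratio of $\leff$ to the quantity bounded. The last row assumes sharp acoustic branches; the others use only Eq.~(\ref{moment}).}
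\label{table}
\begin{ruledtabular}
\begin{tabular}{lllcc}
Noise frame & Calorimeter & Quantity bounded & Factor & Limit (Hz)\\
\hline
CMB & Earth & annual mean of $\lc$ & 0.66 & $1.5\times10^{-11}$\\
CMB & copper & $\lc$ during the run & 0.66 & $5.0\times10^{-11}$\\
any with $v\ge28$~km/s & copper & $\lc$ during the run & 0.60 & $5.5\times10^{-11}$\\
any inertial, Eq.~(\ref{anyframe1}) & Earth & annual minimum of $\lc$ & 0.14 & $7\times10^{-11}$\\
any inertial, Eq.~(\ref{anyframe2}) & Earth & annual minimum of $\lc$ & 0.46 & $2.2\times10^{-11}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

All the limits in Table~\ref{table} lie below the range $10^{-8\pm2}$~Hz proposed by Adler from latent image formation \cite{adler,source}, read as a requirement on the collapse rate of a nucleon on Earth. They are also below the mechanical limits quoted in the Introduction. For the CMB frame, the limit from the Earth is about 13 times lower than that of Ref.~\cite{multilayer} and about 5 times lower than that of Ref.~\cite{dai}. The larger gain is in generality, since those limits each concern one frequency band and assume $v=0$.

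The heat budgets are estimates without a stated confidence level, and the entries of the table inherit their uncertainty. The conclusion for the CMB frame does not, however, rely on subtracting known heat sources. Attributing the whole luminosity of the Earth, $6.4\times10^{-12}$~W/kg \cite{adlervinante}, to the noise still gives $\lc\lesssim3.2\times10^{-11}$~Hz.

For noise with no isotropy, Eq.~(\ref{general}) and the heat budget of the Earth give $\langle\eta_+\rangle\lesssim3\times10^{3}$~m$^{-2}$s$^{-1}$. This equals the localization strength along one axis of white CSL with $\lambda\simeq6\times10^{-11}$~Hz.

\subsection{Underground and superfluid calorimeters}

Mishra et al.~\cite{mishra} estimate that a deep underground calorimeter limited by cosmic rays could reach $\leff\approx10^{-16}$~Hz. Such an experiment has so far been regarded as a test of spectra extending to $10^{11}$~s$^{-1}$. By Eq.~(\ref{headline}), a null result in copper would give $\lc\lesssim1.7\times10^{-16}$~Hz for every spectrum, whenever $v\ge28$~km/s. A run lasting a year meets this condition for about six months or more in any inertial frame.

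One could also imagine a noise which is carried along by the Earth without sharing its rotation. A laboratory at latitude $\theta$ then moves at only $465\cos\theta$~m/s, and by Eq.~(\ref{threshold}) an ordinary solid gives no spectrum-independent bound. Superfluid $^4$He, however, has a sharp phonon branch with $c_s=238$~m/s. It is supersonic at latitudes below $59^\circ$, which include Gran Sasso ($v\simeq340$~m/s) and Jinping ($v\simeq410$~m/s). Equation~(\ref{main}) guarantees $\leff\ge\lc/3$ in a helium calorimeter at either site.

\section{Some concluding remarks}
\label{remarks}

A cutoff hides the collapse noise from a calorimeter only if the calorimeter moves through the noise more slowly than sound. At higher speed, the same part of the spectrum drives both collapse and phonon emission. Bulk heating then limits the collapse rate for every spectrum, at a cost of a factor close to $3/2$ relative to white CSL. X-ray limits are not restored in the same way, because the motion is far slower than light.

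The results assume a classical noise field, homogeneous and stationary, coupled to the mass density. They do not cover dissipative models, or a noise which corotates with the Earth or follows each body separately. They constrain $\lc$ and $\eta$ rather than $\lambda(0)$, which by Eq.~(\ref{gauss}) can be much larger without producing faster collapse of a nucleon on Earth. For bodies much larger than $r_C$, the Doppler shift also makes the collapse rate and the force noise depend on orientation. It would be useful to reanalyze the mechanical experiments with Eq.~(\ref{doppler}), and to search their data for the resulting sidereal modulation.

\end{document}
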